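\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{th:bound}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EG}{\mathcal{EG}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Clay's bound on $\ell^{2}$--torsion]{A short proof of Clay's bound on the $\ell^{2}$--torsion of free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

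\begin{abstract}
Clay bounded the $\ell^{2}$--torsion of a free-by-cyclic group in terms of the exponentially growing strata of a relative train-track map. We derive his bound from the definition of the torsion and the basic properties of the Fuglede--Kadison determinant. The proof applies to every topological representative of the monodromy and improves the bound by a factor of two. As a consequence, the Kojima--McShane inequality for pseudo-Anosov mapping tori has an analog for free-by-cyclic groups with the same constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An automorphism $\Phi$ of a nontrivial finitely generated free group $\FF$ determines the \emph{free-by-cyclic group}
\[ G_{\phi} = \FF \rtimes_{\Phi} \ZZ, \]
whose isomorphism type depends only on the class $\phi \in \Out(\FF)$ of $\Phi$. These groups are often compared with fibered 3--manifolds. If $M_{\psi}$ is the mapping torus of a pseudo-Anosov homeomorphism $\psi$ of a surface $\Sigma$, then by a theorem of L\"uck--Schick~\cite{LS} its $\ell^{2}$--torsion is $-\vol(M_{\psi})/6\pi$. In these terms, the inequality of Kojima--McShane~\cite{KM} between the volume and the stretch factor $\lambda(\psi)$ reads:
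\begin{equation}\label{eq:KM}
-\rho^{(2)}(\pi_{1}(M_{\psi})) \leq \tfrac{1}{2}\abs{\chi(\Sigma)} \log \lambda(\psi).
\end{equation}

Clay~\cite[Theorem~5.1]{Clay} proved a counterpart for $G_{\phi}$. Represent $\phi$ by a relative train-track map $f$, in the sense of Bestvina--Handel~\cite{BH}, whose $s$th stratum has $n_{s}$ edges and eigenvalue $\lambda(f)_{s}$, and let $\EG(f)$ index the exponentially growing strata. Clay's theorem says that
\[ -\rho^{(2)}(G_{\phi}) \leq \sum_{s \in \EG(f)} n_{s} \log \lambda(f)_{s} \]
and that $\rho^{(2)}(G_{\phi}) = 0$ when $\EG(f)$ is empty. We give a short proof of the following statement, which contains it. The terminology is fixed in Section~\ref{sec:graphs}.

\begin{maintheorem}
Let $f \colon \Gamma \to \Gamma$ be a filtered topological representative of $\phi \in \Out(\FF)$, for instance a relative train-track map. Then:
\[ 0 \leq -\rho^{(2)}(G_{\phi}) \leq \frac{1}{2}\sum_{s \in \EG(f)} n_{s} \log \lambda(f)_{s}. \]
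In particular, $\rho^{(2)}(G_{\phi}) = 0$ if $\EG(f) = \emptyset$.
\end{maintheorem}

Running the argument in finite covers removes the edge counts and produces the constant in \eqref{eq:KM}.

\begin{corollary}\label{co:euler}
For $f$ as above, let $\lambda = \max\{1,\lambda(f)_{1},\ldots,\lambda(f)_{S}\}$. Then:
\[ -\rho^{(2)}(G_{\phi}) \leq \tfrac{1}{2}\abs{\chi(\FF)} \log \lambda. \]
\end{corollary}

For an irreducible train-track map, $\lambda$ is the stretch factor of $\phi$, and \cite[Corollary~1.1]{Clay} gives this inequality with $3$ in place of $\frac12$.

We keep the outline of Clay's proof, which builds on work of L\"uck~\cite[Theorem~7.29]{Luck}: express the torsion by determinants of the form $\det(I-A)$, pass to $k$th powers, and let $k \to \infty$. We make two changes. First, we take powers of the matrix $A$ and leave the group alone, using the symmetry $A \mapsto \zeta A$ for roots of unity $\zeta$. This gives a single estimate, Proposition~\ref{prop:estimate}, that supplies injectivity and both bounds, for the vertices and for every stratum. Second, we measure $A^{k}$ by the $\ell^{2}$--norm of its coefficients rather than by its operator norm. The square of this norm just counts edges, which accounts for the factor $\frac12$.

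As a result, the proof of the theorem does without the following ingredients of \cite{Clay}: the vanishing theorem for the $\ell^{2}$--homology of mapping tori, the weakly exact homology sequence, the sum and power formulas for $\ell^{2}$--torsion, L\"uck's theorem that $-\rho^{(2)}(G_{\phi}) \geq 0$, the computation of a determinant over $\ZZ$, the chain rule for Jacobians, and the non-cancellation property of relative train-track maps.

The ideas behind Proposition~\ref{prop:estimate} have precedents. The rotational symmetry was used together with Brown's spectral measure~\cite{Brown} by Dykema--Schultz~\cite{DS} and Deninger~\cite[Section~3]{Den}. For free-by-cyclic groups, Clay~\cite{Clay2} studied the torsion through the Brown measure, and Robinson Arrieta~\cite[Section~4]{RA} applied the symmetry to the spectrum. Our upper estimate imitates the classical way of bounding a Mahler measure by Graeffe's root powering and Landau's inequality (see~\cite{CMP}). The lower estimate is an instance of the noncommutative Jensen inequality of Arveson and Labuschagne~\cite{Arv,Lab}, and also follows from \cite{Brown}. We prove both estimates directly and use none of these results.

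\medskip

Section~\ref{sec:graphs} sets up notation for maps of graphs. Section~\ref{sec:torsion} recalls the determinant and the torsion and proves the estimate. We compute the torsion of a mapping torus in Section~\ref{sec:compute} and deduce the theorem and its corollary in Section~\ref{sec:bound}.

\section{Topological representatives}\label{sec:graphs}

Let $\Gamma$ be a finite connected graph with fundamental group $\FF$, vertices $v_{1},\ldots,v_{m}$ and oriented edges $e_{1},\ldots,e_{n}$. A \emph{topological representative} of $\phi$ is a homotopy equivalence $f \colon \Gamma \to \Gamma$ that induces $\phi$ and sends vertices to vertices and edges to edge-paths. The $(i,j)$ entry of the \emph{transition matrix} $M$ is the number of times $f(e_{i})$ crosses $e_{j}$, in either direction. We do not tighten iterates, so $f^{k}$ has transition matrix $M^{k}$.

We call $f$ \emph{filtered} if it comes with subgraphs $\emptyset = \Gamma_{0} \subset \cdots \subset \Gamma_{S} = \Gamma$ such that $f(\Gamma_{s}) \subseteq \Gamma_{s}$. The $s$th \emph{stratum} consists of the $n_{s}$ edges of $\Gamma_{s}$ that are not in $\Gamma_{s-1}$; we discard empty strata. Numbering the edges stratum by stratum makes $M$ block triangular, with diagonal blocks $M_{s}$. Let $\lambda(f)_{s}$ be the spectral radius of $M_{s}$ and put $\EG(f) = \{ s \mid \lambda(f)_{s} > 1 \}$. When $M_{s}$ is irreducible, $\lambda(f)_{s}$ is its Perron--Frobenius eigenvalue, so for relative train-track maps this is the notation of \cite{Clay}. Writing $\abs{M_{s}^{k}}$ for the sum of the entries of $M_{s}^{k}$, the spectral radius formula says:
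\begin{equation}\label{eq:radius}
\lim_{k \to \infty} \abs{M_{s}^{k}}^{1/k} = \lambda(f)_{s}.
\end{equation}

\section{Determinants and \texorpdfstring{$\ell^{2}$}{l2}--torsion}\label{sec:torsion}

\subsection{The Fuglede--Kadison determinant}

Let $G$ be a countable group. A matrix $B$ over $\CC[G]$ acts by right multiplication on row vectors with entries in $\ell^{2}(G)$. Injectivity, adjoints and inequalities between matrices refer to this action. The trace $\tr$ of a square matrix is the sum of the coefficients of $1 \in G$ in its diagonal entries. Thus $\norm{B}_{2}^{2} = \tr(BB^{*})$ is the sum of the squared absolute values of all the coefficients in $B$.

Let $\mu_{B}$ be the spectral measure of $BB^{*}$, that is, the compactly supported measure on $[0,\infty)$ with moments $\int x^{j}\, d\mu_{B} = \tr\bigl((BB^{*})^{j}\bigr)$. Its total mass is the number of rows of $B$, and $B$ is injective if and only if $\mu_{B}(\{0\}) = 0$. The \emph{Fuglede--Kadison determinant} $\det B \in [0,\infty)$ is given by:
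\[ \log \det B = \frac{1}{2} \int_{(0,\infty)} \log x \, d\mu_{B}(x). \]
We use the following standard properties; see \cite[Lemma~1.13, Theorem~3.14 and Lemma~3.15]{Luck}.
\begin{enumerate}
\item[(D1)] $\det(BB^{*}) = \det(B^{*}B) = (\det B)^{2}$. If $B$ is square and injective, then so is $B^{*}$.
\item[(D2)] $\det(BC) = \det B \cdot \det C$ if $B$ and $C$ are square and injective.
\item[(D3)] A block triangular matrix with square injective diagonal blocks is injective, and its determinant is the product of theirs.
\item[(D4)] If $0 \leq B \leq C$ and $B$ is injective, then $C$ is injective and $\det B \leq \det C$.
\end{enumerate}

\subsection{Matrices of degree one}

Fix a homomorphism $\pi \colon G \to \ZZ$. A matrix over $\CC[G]$ has \emph{degree $j$} if all its entries are supported on $\pi^{-1}(j)$. Degrees add under products and change sign under adjoints, and a square matrix of nonzero degree has trace zero.

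\begin{proposition}\label{prop:estimate}
If $A \in \Mat_{n}(\CC[G])$ has degree one, then $I - A$ is injective and for all $k \geq 1$:
\[ 0 \leq \log \det (I - A) \leq \frac{n}{2k} \log\left( 1 + \frac{\norm{A^{k}}_{2}^{2}}{n} \right). \]
\end{proposition}

\begin{proof}
A word in $A$ and $A^{*}$ has trace zero unless the two letters occur equally often. So its trace is unchanged when $A$ is replaced by $\zeta A$ with $\abs{\zeta} = 1$. Comparing moments, we see that all the matrices $I - \zeta A$ have the same measure $\mu = \mu_{I-A}$.

\emph{Lower bound.} For $\varepsilon > 0$ define $R, R_{\varepsilon} \in \Mat_{kn}(\CC[G])$ by their action on $k$--tuples $\xi = (\xi_{1},\ldots,\xi_{k})$ of vectors in $\ell^{2}(G)^{n}$:
\begin{align*}
\xi R &= (\xi_{1} - \xi_{k}A,\ \xi_{2} - \xi_{1}A,\ \ldots,\ \xi_{k} - \xi_{k-1}A), \\
\xi R_{\varepsilon} &= (\sqrt{\varepsilon}\,\xi_{1},\ \xi_{2} - \xi_{1}A,\ \ldots,\ \xi_{k} - \xi_{k-1}A).
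\end{align*}
A scalar unitary matrix diagonalizing the cyclic shift conjugates $R$ to $\bigoplus_{\zeta^{k}=1} (I - \zeta A)$, so $\mu_{R} = k\mu$. The matrix $R_{\varepsilon}$ is block triangular with diagonal blocks $\sqrt{\varepsilon}\,I, I,\ldots,I$, and $\norm{\xi R_{\varepsilon}}^{2} \leq \norm{\xi R}^{2} + \varepsilon\norm{\xi}^{2}$. By (D1), (D3) and (D4):
\[ n \log \varepsilon = \log\det(R_{\varepsilon}R_{\varepsilon}^{*}) \leq \log\det(RR^{*} + \varepsilon I) = k \int \log(x + \varepsilon)\, d\mu. \]
Divide by $k$, let $k \to \infty$, and then let $\varepsilon \to 0$. Monotone convergence gives $\int_{[0,\infty)} \log x \, d\mu \geq 0$. Hence $\mu(\{0\}) = 0$, every $I - \zeta A$ is injective, and $\log\det(I - A) \geq 0$.

\emph{Upper bound.} The matrix $B = I - A^{k} = \prod_{\zeta^{k} = 1}(I - \zeta A)$ is injective, and $\det B = \det(I-A)^{k}$ by (D2). Concavity of the logarithm, applied to the probability measure $\mu_{B}/n$, gives:
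\[ \frac{2k}{n} \log\det(I - A) = \frac{1}{n}\int \log x \, d\mu_{B} \leq \log\left( \frac{1}{n}\int x \, d\mu_{B} \right) = \log \frac{\norm{B}_{2}^{2}}{n}. \]
Finally, $\norm{B}_{2}^{2} = n + \norm{A^{k}}_{2}^{2}$ because $I$ has degree $0$ and $A^{k}$ has degree $k$.
\end{proof}

\subsection{\texorpdfstring{$\ell^{2}$}{l2}--torsion}

Let $X$ be a finite classifying space for $G_{\phi}$, and let $c_{p}$ be the matrix over $\ZZ[G_{\phi}]$ of the boundary map $C_{p}(\widetilde{X}) \to C_{p-1}(\widetilde{X})$ with respect to lifts of the cells. The \emph{$\ell^{2}$--torsion} of $G_{\phi}$ is:
\begin{equation}\label{eq:torsion}
\rho^{(2)}(G_{\phi}) = -\sum_{p} (-1)^{p} \log\det c_{p}.
\end{equation}
This is the definition used in \cite{Clay}. It does not depend on the choice of $X$~\cite[Lemma~13.6]{Luck}.

\section{Computing torsion from the mapping torus}\label{sec:compute}

\subsection{The matrices \texorpdfstring{$K$}{K} and \texorpdfstring{$L$}{L}}

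Let $f \colon \Gamma \to \Gamma$ be a filtered topological representative of $\phi$. Its mapping torus
\[ X = \Gamma \times [0,1] \big/ (x,1) \sim (f(x),0) \]
is a finite classifying space for $G = G_{\phi}$. The projection $X \to \RR/\ZZ$ induces a homomorphism $\pi \colon G \to \ZZ$ and lifts to a height function $\widetilde{X} \to \RR$. An element $g \in G$ raises heights by $\pi(g)$.

The preimage $Y \subset \widetilde{X}$ of $\Gamma \times \{0\}$ is a disjoint union of trees, since $\FF$ injects into $G$. Following lifts of the segments $\{x\} \times [0,1]$ defines a $G$--equivariant map $\tilde{f} \colon Y \to Y$ that covers $f$ and raises heights by one. Choose lifts $\tilde{v}_{i}$ and $\tilde{e}_{i}$ at height zero. They are $\ZZ[G]$--bases of $C_{0}(Y)$ and $C_{1}(Y)$, and we write chains as row vectors. Let $K$ and $L$ be the matrices of $\tilde{f}$ on $C_{0}(Y)$ and $C_{1}(Y)$ respectively. Both have degree one. Like $M$, the matrix $L$ is block triangular, and we denote its diagonal blocks by $L_{s}$.

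\begin{lemma}\label{lem:count}
For $k \geq 1$ we have $\norm{K^{k}}_{2}^{2} = m$ and $\norm{L_{s}^{k}}_{2}^{2} \leq \abs{M_{s}^{k}}$.
\end{lemma}

\begin{proof}
The $i$th row of $K^{k}$ is the single vertex $\tilde{f}^{k}(\tilde{v}_{i})$, which gives the equality. The $i$th row of $L^{k}$ is the 1--chain of the path $\tilde{f}^{k}(\tilde{e}_{i})$. This path lies in a tree, so its chain has coefficient $\pm 1$ on the edges of the arc joining its endpoints and $0$ elsewhere. Therefore:
\begin{equation}\label{eq:count}
\norm{(L^{k})_{ij}}_{2}^{2} = \text{the number of edges of this arc lying over } e_{j}.
\end{equation}
The path crosses every edge of the arc, so this number is at most $(M^{k})_{ij}$. Now sum over the $s$th diagonal block.
\end{proof}

\subsection{Summing over strata}

The next formula is due to L\"uck for roses~\cite[Theorem~7.29]{Luck} and to Clay for suitably normalized relative train-track maps~\cite[Theorem~4.10]{Clay}. We obtain it from two matrix products.

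\begin{proposition}\label{prop:formula}
We have $-\rho^{(2)}(G_{\phi}) = \sum_{s=1}^{S} \log\det(I - L_{s})$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:estimate}, the matrices $I - K$, $I - L$ and $I - L_{s}$ are injective and have determinant at least $1$. With Lemma~\ref{lem:count}, the same proposition gives $\log\det(I - K) \leq \frac{m}{2k}\log 2$ for all $k$. Hence $\det(I - K) = 1$.

Let $D$ be the matrix of the boundary map $C_{1}(Y) \to C_{0}(Y)$. The complex $X$ has 2--cells $e_{i} \times [0,1]$, 1--cells $e_{i}$ and $v_{i} \times [0,1]$, and 0--cells $v_{i}$. With suitable orientations, the boundary maps of $\widetilde{X}$ are:
\[ c_{2} = \begin{bmatrix} I - L & D \end{bmatrix}, \qquad c_{1} = \begin{bmatrix} D \\ K - I \end{bmatrix}. \]
Since $c_{2}c_{2}^{*} \geq (I-L)(I-L)^{*}$ and $c_{1}^{*}c_{1} \geq (I-K)^{*}(I-K)$, both $c_{2}c_{2}^{*}$ and $c_{1}^{*}c_{1}$ are injective with nonzero determinant, by (D1) and (D4). Stack $c_{2}$ on top of $c_{1}^{*}$ to form a square matrix $Q$ of size $n+m$. As $c_{2}c_{1} = 0$, we have:
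\[ QQ^{*} = \begin{bmatrix} c_{2}c_{2}^{*} & 0 \\ 0 & c_{1}^{*}c_{1} \end{bmatrix}, \qquad
Q \begin{bmatrix} I & D \\ 0 & K - I \end{bmatrix} = \begin{bmatrix} I - L & 0 \\ D^{*} & c_{1}^{*}c_{1} \end{bmatrix}. \]
Apply (D1)--(D3). The first identity shows that $Q$ is injective and that $\det Q = \det c_{2} \cdot \det c_{1}$. The second shows that $\det Q = \det(I - L) \cdot (\det c_{1})^{2}$. By \eqref{eq:torsion}:
\[ -\rho^{(2)}(G_{\phi}) = \log\det c_{2} - \log\det c_{1} = \log\det(I - L). \]
The right-hand side is the sum of the terms $\log\det(I - L_{s})$, by (D3).
\end{proof}

\section{Bounds on \texorpdfstring{$-\rho^{(2)}(G_{\phi})$}{the torsion}}\label{sec:bound}

\begin{theorem}\label{th:bound}
Let $f \colon \Gamma \to \Gamma$ be a filtered topological representative of $\phi \in \Out(\FF)$, for instance a relative train-track map. Then:
\[ 0 \leq -\rho^{(2)}(G_{\phi}) \leq \frac{1}{2}\sum_{s \in \EG(f)} n_{s} \log \lambda(f)_{s}. \]
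In particular, $\rho^{(2)}(G_{\phi}) = 0$ if $\EG(f) = \emptyset$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:estimate} and Lemma~\ref{lem:count}, for all $s$ and $k$:
\[ 0 \leq \log\det(I - L_{s}) \leq \frac{n_{s}}{2k}\log\bigl(1 + \abs{M_{s}^{k}}\bigr). \]
By \eqref{eq:radius}, the right-hand side tends to $\frac{1}{2}n_{s}\log\max\{1,\lambda(f)_{s}\}$ as $k \to \infty$. Sum over $s$ and apply Proposition~\ref{prop:formula}.
\end{proof}

The corollary needs one more standard fact: passing to a subgroup of finite index $d$ in $G_{\phi}$ multiplies the $\ell^{2}$--torsion by $d$~\cite[Theorem~3.96]{Luck}.

\begin{proof}[Proof of Corollary~\ref{co:euler}]
Fix $\nu > \lambda$. The spectral radius of $M$ is at most $\lambda$, so for each edge-path $\gamma$ the path $f^{k}(\gamma)$ has length $O(\nu^{k})$. Choose an edge-path $p$ from a base vertex to its image, and represent $\phi$ by the automorphism $\Phi[\gamma] = [p\, f(\gamma)\, p^{-1}]$. Then $\Phi^{k}[\gamma]$ is the class of the loop $p_{k}\,f^{k}(\gamma)\,p_{k}^{-1}$, where $p_{k} = p\,f(p) \cdots f^{k-1}(p)$. This loop also has length $O(\nu^{k})$.

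Let $\FF'$ be the kernel of $\FF \to H_{1}(\FF;\ZZ/q\ZZ)$ and let $d$ be its index. It is a characteristic subgroup, with a basis $x_{1},\ldots,x_{N}$ where $N = d\abs{\chi(\FF)} + 1$. Lifting the loops above to the corresponding finite cover of $\Gamma$ shows that each $\Phi^{k}(x_{i})$ has word length $O(\nu^{k})$ in this basis.

Represent $\Phi|_{\FF'}$ on the rose with petals $x_{1},\ldots,x_{N}$, regarded as a single stratum, and let $L'$ be the resulting matrix on 1--chains. By \eqref{eq:count}, $\norm{(L')^{k}}_{2}^{2}$ is the sum of these word lengths, so it is $O(\nu^{k})$. Letting $k \to \infty$ in Proposition~\ref{prop:estimate} and using Proposition~\ref{prop:formula}, we find:
\[ -d\,\rho^{(2)}(G_{\phi}) = -\rho^{(2)}(\FF' \rtimes_{\Phi} \ZZ) \leq \tfrac{1}{2}\bigl(d\abs{\chi(\FF)} + 1\bigr)\log \nu. \]
Divide by $d$ and let $q \to \infty$, so that $d \to \infty$. Then let $\nu \to \lambda$.
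\end{proof}

\end{document}
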